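\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bigOh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Expect}{\mathbb{E}}
\newcommand{\Var}{\mathbb{V}}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathds{1}}
\newcommand{\inputsum}{\mathsf{Input}}
\newcommand{\out}{\mathsf{Output}}
\newcommand{\Om}{\boldsymbol{\Omega}_{n}^{*}}

\title[Variances and covariances of transducers]{An Elementary Proof of the
Variance and Covariance Formulas for the Output of a Transducer}
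\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Transducer, variance, covariance, independence, functional digraph,
central limit theorem.}
\subjclass[2020]{60F05; 60J10, 05C20, 05C30, 68Q45}

\begin{document}

\begin{abstract}
Heuberger, Kropf and Wagner determined the asymptotic variances and the
covariance of the input sum and the output sum of a transducer, in terms of a
determinant and in terms of spanning functional digraphs. They also
characterized bounded variance and asymptotic independence.

We give a short elementary proof of these results. Every labelling of the
transitions is the sum of a constant, a part that telescopes along walks, and a
part that sums to zero at each state. For parts of the last kind, the formula
with functional digraphs is a cancellation in a single double sum. No
singularity analysis, Quasi-Power Theorem or Matrix-Tree Theorem is needed.
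\end{abstract}

\maketitle

\section{Introduction}

Let a deterministic transducer read a uniformly random word of length $n$, and
consider the sum of the letters it reads and the sum of the letters it writes.
When is the variance of the second sum bounded, and when are the two sums
asymptotically independent? For example, the Hamming weights of the binary
expansion and of the non-adjacent form are asymptotically
independent~\cite{HP}, although one expansion determines the other.

Heuberger, Kropf and Wagner~\cite{HKW} answered both questions in general. The
variance is bounded if and only if the output along the cycles of the final
component is proportional to their length. The asymptotic variances and the
covariance can be expressed by derivatives of a determinant, and also by sums
over spanning functional digraphs with one and two components.

Their proof has three stages. The first uses the Perron--Frobenius Theorem,
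singularity analysis and an extension of the two-dimensional Quasi-Power
Theorem~\cite{Heuberger,Hwang}. The second expands the derivatives of the
determinant into minors and evaluates them by the All-Minors-Matrix-Tree
Theorem~\cite{Chaiken,Moon}. The third treats bounded variance by another
singularity analysis, for walks decomposed at a fixed state. Kropf~\cite{Kropf}
extended the results to Markov sources with similar proofs. The second stage
could be shortened by Forman's expansion of such determinants~\cite{Forman},
but this would leave the other two in place.

We replace all three stages by one decomposition. Call a function on the
transitions \emph{balanced} if it sums to zero over the transitions leaving
each state. Up to a constant and a telescoping part, every function is
balanced. The asymptotic covariance is then the mean of the product of two
balanced functions. One counting argument (Lemma~\ref{lem:count}) turns this
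mean into the sum over functional digraphs, without any determinant. The
variance becomes a sum of squares, so one can read off when it vanishes.
Applying the decomposition a second time (Lemma~\ref{lem:exp}) gives both the
central limit theorem and the formulas involving the determinant. The only
results we quote are the continuity theorem for moment generating functions and
the Cram\'er--Wold device, and they are used only for the limit law.

Several ingredients are classical. The decomposition is the martingale
approximation of Gordin and Lif\v{s}ic~\cite{Gordin,GL}, and we obtain it from
Doeblin's contraction argument (cf.~\cite[Section~4.3]{LP}). The resulting
expression for the variance, and its consequence for vanishing variance, are
standard for Markov chains; see~\cite[Chapter~17]{MT} and, for an elementary
account of the finite case,~\cite{BGMPT}. Lemma~\ref{lem:exp} is a finite
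substitute for the eigenvalue expansion in Nagaev's method~\cite{Nagaev}. The
first half of Lemma~\ref{lem:count} is the usual bijection behind the Markov
chain tree theorem (cf.~\cite{AT}). Related forest formulas are given by Pitman
and Tang~\cite{PT} for Green functions and hitting probabilities, and by
Khodabandehlou, Maes and Neto\v{c}n\'y~\cite{KMN} for the Poisson equation. Our
contribution is the cancellation in the second half of Lemma~\ref{lem:count},
which we have not seen elsewhere, and the resulting proof of the theorems
of~\cite{HKW}.

Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:main} states
the theorems. An example follows in Section~\ref{sec:ex}. All proofs are in
Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

We work under the hypotheses of~\cite{HKW}. The transducer $\T$ has finitely
many states, among them the initial state $1$, and an input alphabet
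$\mathcal A_I\subseteq\R$ of finite size $K\geq2$. A transition $e\in\E$ leads
from a state $e^-$ to a state $e^+$ and carries an input label
$\eps(e)\in\mathcal A_I$ and an output label $\delta(e)\in\R$. We assume the
following throughout.
\begin{itemize}
\item $\T$ is \emph{complete} and \emph{subsequential}: the set $\E_s$ of
  transitions leaving a state $s$ contains exactly one transition for each
  input letter, and $s$ has a final output $a(s)\in\R$.
\item $\T$ is \emph{finally connected}: some state is reachable from all
  states. The states with this property induce the \emph{final component}. It
  is strongly connected, and no transition leaves it.
\item $\T$ is \emph{finally aperiodic}: the lengths of the closed walks at a
  state of the final component have greatest common divisor $1$.
\end{itemize}

For $g\colon\E\to\R$ and a walk or cycle $C$, let $g(C)$ be the sum of $g$ over
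the transitions of $C$, with multiplicities. We write $\one$ for the constant
function $1$, so $\one(C)$ is the length of $C$, and $g\cdot h$ for the
pointwise product.

A uniformly random word $X_n\in\mathcal A_I^n$ determines a walk
$W_n=(E_1,\dots,E_n)$ through states $S_0=1,S_1,\dots,S_n$. Given
$E_1,\dots,E_{j-1}$, the transition $E_j$ is uniformly distributed on
$\E_{S_{j-1}}$. The input sum and the output sum are
\[
  \inputsum(X_n)=\eps(W_n),\qquad \out(X_n)=\delta(W_n)+a(S_n).
\]
We will see that there are constants $e_1$, $e_2$, $v_1$, $v_2$, $c$ with
\begin{equation}\label{eq:moments}
\begin{gathered}
\begin{aligned}
  \Expect(\inputsum(X_n))&=e_1n, &\quad \Expect(\out(X_n))&=e_2n+\bigOh(1),\\
  \Var(\inputsum(X_n))&=v_1n, &\quad \Var(\out(X_n))&=v_2n+\bigOh(1),
\end{aligned}\\
  \Cov(\inputsum(X_n),\out(X_n))=cn+\bigOh(1).
\end{gathered}
\end{equation}
Put
\[
  \Sigma=\begin{pmatrix}v_1&c\\c&v_2\end{pmatrix},\qquad
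  \Om=\frac1{\sqrt n}
  \begin{pmatrix}\inputsum(X_n)-e_1n\\ \out(X_n)-e_2n\end{pmatrix}.
\]
We call $\T$ \emph{independent} if $\Om$ converges in distribution to a vector
whose components are independent.

\begin{definition}
A function $m\colon\E\to\R$ is \emph{balanced} if $\sum_{e\in\E_s}m(e)=0$ for
every state $s$. For a function $\varphi$ on the states, we set
$\partial\varphi(e)=\varphi(e^-)-\varphi(e^+)$.
\end{definition}

The sum of $\partial\varphi$ along a walk telescopes. It is therefore bounded,
and it is zero if the walk is closed.

\section{Main results}\label{sec:main}

The three theorems below are Theorems~3.1, 3.9 and~3.14 of~\cite{HKW}, in the
numbering of the arXiv version.

\subsection{Bounded variance}

\begin{theorem}\label{thm:var}
The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item\label{it:a} $v_2=0$.
\item\label{it:b} For some state $s$ of the final component and some $k\in\R$,
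  all closed walks $C$ that visit $s$ exactly once satisfy
  $\delta(C)=k\one(C)$.
\item\label{it:c} For some $k\in\R$, all directed cycles $C$ of the final
  component satisfy $\delta(C)=k\one(C)$.
\end{enumerate}
If these conditions hold, then $k=e_2$, and \ref{it:b} is true for every state
of the final component.
\end{theorem}

\subsection{Algebraic description of independence}

Let $M(x,y)$ be the matrix, indexed by the states of the final component, whose
entry $(s,t)$ is the sum of $x^{\eps(e)}y^{\delta(e)}$ over all transitions $e$
from $s$ to $t$. For $x,y>0$, put
\[
  f(x,y,z)=\det\Big(I-\frac zK M(x,y)\Big).
\]
All derivatives of $f$ are evaluated at $(1,1,1)$.

\begin{theorem}\label{thm:alg}
The formulas \eqref{eq:moments} hold. We have $f_z\neq0$, $e_1=f_x/f_z$,
$e_2=f_y/f_z$ and
\begin{align*}
v_1&=f_z^{-3}\big(f_x^2(f_{zz}+f_z)+f_z^2(f_{xx}+f_x)-2f_xf_zf_{xz}\big),\\
v_2&=f_z^{-3}\big(f_y^2(f_{zz}+f_z)+f_z^2(f_{yy}+f_y)-2f_yf_zf_{yz}\big),\\
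c&=f_z^{-3}\big(f_xf_y(f_{zz}+f_z)+f_z^2f_{xy}-f_yf_zf_{xz}-f_xf_zf_{yz}\big).
\end{align*}
Moreover, $e_1$ and $v_1$ are the mean and the variance of a uniformly random
letter of $\mathcal A_I$.

The vector $\Om$ converges in distribution to the centred normal law with
covariance matrix $\Sigma$, which is non-degenerate if and only if $\Sigma$ is
regular. The transducer is independent if and only if $c=0$, that is, if and
only if
\begin{equation}\label{eq:indep-alg}
  e_1f_y(f_{zz}+f_z)+f_zf_{xy}-f_yf_{xz}-e_1f_zf_{yz}=0.
\end{equation}
\end{theorem}

\subsection{Combinatorial characterization of independence}

A \emph{spanning functional digraph} is obtained by choosing one transition
from $\E_s$ for each state $s$ of the final component. Each of its weak
components contains exactly one cycle. Let $\D_1$ and $\D_2$ be the sets of
those with one and two components, respectively. Denote the cycle of
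$D\in\D_1$ by $C_D$ and the two cycles of $D\in\D_2$ by $C_D$ and $C_D'$. For
$g,h\colon\E\to\R$, put
\begin{gather*}
  g(\D_1)=\sum_{D\in\D_1}g(C_D),\qquad
  (g,h)(\D_1)=\sum_{D\in\D_1}g(C_D)h(C_D),\\
  (g,h)(\D_2)=\sum_{D\in\D_2}\big(g(C_D)h(C_D')+g(C_D')h(C_D)\big).
\end{gather*}

\begin{theorem}\label{thm:comb}
We have $e_1=\eps(\D_1)/\one(\D_1)$ and $e_2=\delta(\D_1)/\one(\D_1)$. With
$\eps_0=\eps-e_1\one$ and $\delta_0=\delta-e_2\one$,
\begin{gather*}
  v_1=\frac{(\eps_0,\eps_0)(\D_1)-(\eps_0,\eps_0)(\D_2)}{\one(\D_1)},\qquad
  v_2=\frac{(\delta_0,\delta_0)(\D_1)-(\delta_0,\delta_0)(\D_2)}{\one(\D_1)},\\
  c=\frac{(\eps_0,\delta_0)(\D_1)-(\eps_0,\delta_0)(\D_2)}{\one(\D_1)}.
\end{gather*}
The transducer is independent if and only if
$(\eps_0,\delta_0)(\D_1)=(\eps_0,\delta_0)(\D_2)$.
\end{theorem}

The transitions of a rooted tree are always directed towards the root. For a
state $s$ of the final component, let $\tau(s)$ be the number of spanning trees
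of this component with root $s$. Strong connectivity implies $\tau(s)>0$.

\begin{remark}\label{rem:squares}
The proof also gives a form that is convenient for calculations. Suppose that
$\eps=k_1\one+\partial\varphi_1+m_1$ and $\delta=k_2\one+\partial\varphi_2+m_2$
with $m_1$ and $m_2$ balanced. Then $k_1=e_1$ and $k_2=e_2$. Furthermore, $e_2$,
$v_2$ and $c$ are the averages of $\delta$, $m_2^2$ and $m_1\cdot m_2$ over the
transitions $e$ of the final component, with weights proportional to
$\tau(e^-)$.
\end{remark}

\section{An example}\label{sec:ex}

\begin{example}[Width-$w$ non-adjacent form]
For $w\geq2$, the Hamming weight of this expansion is computed by a transducer
with states $1,\dots,w+1$ (see~\cite[Example~4.1]{HKW}). Its transitions,
labelled ``input${}\mid{}$output'', are
\begin{gather*}
  1\xrightarrow{0\mid0}1,\qquad 1\xrightarrow{1\mid1}2,\qquad
  w+1\xrightarrow{1\mid0}w+1,\qquad w+1\xrightarrow{0\mid1}2,\\
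  w\xrightarrow{0\mid0}1,\qquad w\xrightarrow{1\mid0}w+1,\qquad
  j\xrightarrow{0\mid0,\ 1\mid0}j+1\quad(2\leq j<w).
\end{gather*}
Put $k=1/(w+1)$, $\varphi(1)=0$ and $\varphi(j)=-(w+1-j)k$ for $j\geq2$. The
function $m_2=\delta-k\one-\partial\varphi$ equals $-k$ on the two loops, $k$ on
the two transitions entering state $2$, and $0$ elsewhere. It is balanced, and
so is $m_1=\eps-\frac12\one$. Hence $e_2=1/(w+1)$.

The product $m_1\cdot m_2$ is $k/2$ on $\E_1$, $-k/2$ on $\E_{w+1}$ and $0$
elsewhere. Exchanging the states $1$ and $w+1$ preserves the underlying graph,
so $\tau(1)=\tau(w+1)$ and $c=0$. This recovers the independence found
in~\cite{HKW}. Finally, $m_2^2-2k^2\delta$ is balanced, so
$v_2=2k^2e_2=2/(w+1)^3$.
\end{example}

\section{Proofs of the theorems}\label{sec:proofs}

After the decomposition, we prove the algebraic description, the combinatorial
characterization and the criterion for bounded variance, in this order.
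Section~\ref{sec:pf-alg} is used later only for the fact that independence
means $c=0$. Implicit constants may depend on $\T$ and on the functions
involved, but not on $n$, $j$ or $\theta$.

\subsection{The decomposition and the moments}

For a function $\psi$ on the states, let
\[
  (P\psi)(s)=\frac1K\sum_{e\in\E_s}\psi(e^+).
\]

\begin{lemma}\label{lem:dec}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item\label{it:mix} There is $q\in(0,1)$ such that, for every $\psi$, we have
  $P^j\psi=\psi_\infty+\bigOh(q^j)$ with a constant $\psi_\infty$.
\item\label{it:dec} Every $g\colon\E\to\R$ can be written as
  \begin{equation}\label{eq:dec}
    g=\mu(g)\one+\partial\varphi+\tilde g,
  \end{equation}
  where $\mu(g)\in\R$ and the balanced function $\tilde g$ depend linearly
  on~$g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a state $r$ of the final component. By aperiodicity, there are closed walks
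at $r$ of all large lengths. So for some $L$, every state has a walk of length
exactly $L$ to $r$. Each value of $P^L\psi$ is thus an average of $K^L$ values
of $\psi$, one of which is $\psi(r)$. Hence the nested intervals
$[\min P^j\psi,\max P^j\psi]$ shrink by a factor of at most $1-K^{-L}$ every
$L$ steps. This proves \ref{it:mix}.

For \ref{it:dec}, let $\psi(s)$ be the average of $g$ on $\E_s$, and put
\[
  \mu(g)=\psi_\infty,\qquad \varphi=\sum_{j\geq0}(P^j\psi-\psi_\infty).
\]
The average of $\partial\varphi$ on $\E_s$ is
$\varphi(s)-(P\varphi)(s)=\psi(s)-\mu(g)$. Therefore
$\tilde g=g-\mu(g)\one-\partial\varphi$ is balanced.
\end{proof}

We define a symmetric bilinear form by
\[
  \sigma(g,h)=\mu(\tilde g\cdot\tilde h).
\]

\begin{lemma}\label{lem:mom}
Let $U_n=g(W_n)+b(S_n)$ and $V_n=h(W_n)+b'(S_n)$, where $g,h\colon\E\to\R$ and
$b$, $b'$ are functions on the states. Then
\[
  \Expect(U_n)=\mu(g)n+\bigOh(1),\qquad
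  \Cov(U_n,V_n)=\sigma(g,h)n+\bigOh(1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:dec}, $U_n$ is the sum of $\mu(g)n$, of $\tilde g(W_n)$ and of a
fixed function of $S_n$; similarly for $V_n$. If $m$ is balanced, then $m(E_j)$
has conditional expectation $0$ given $E_1,\dots,E_{j-1}$. This proves the
first formula. It also shows that $\Expect(\tilde g(E_i)\tilde h(E_j))=0$ for
$i\neq j$. So the first formula, applied to $\tilde g\cdot\tilde h$, yields
\[
  \Cov\big(\tilde g(W_n),\tilde h(W_n)\big)
  =\Expect\big((\tilde g\cdot\tilde h)(W_n)\big)=\sigma(g,h)n+\bigOh(1).
\]
The covariance of two fixed functions of $S_n$ is bounded. So are the mixed
terms: for balanced $m$ and any $\psi$, conditioning on $E_1,\dots,E_j$ gives
\[
  \Cov\big(m(W_n),\psi(S_n)\big)
  =\sum_{j=1}^n\Expect\Big(m(E_j)\big((P^{n-j}\psi)(S_j)-\psi_\infty\big)\Big),
\]
and the $j$th summand is $\bigOh(q^{n-j})$.
\end{proof}

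This proves \eqref{eq:moments} with
\begin{equation}\label{eq:const}
  e_1=\mu(\eps),\quad e_2=\mu(\delta),\quad v_1=\sigma(\eps,\eps),\quad
  v_2=\sigma(\delta,\delta),\quad c=\sigma(\eps,\delta).
\end{equation}
The input sum has no error terms because it is a sum of $n$ independent uniform
letters. For the same reason, $e_1$ and $v_1$ are the mean and the variance of
one letter.

\subsection{Algebraic description of independence}\label{sec:pf-alg}

\begin{lemma}\label{lem:exp}
Let $g\colon\E\to\R$, $\mu=\mu(g)$ and $v=\sigma(g,g)$. There are functions
$\varphi$ and $\psi$ on the states such that
\[
  w_\theta=\theta g-\Big(\mu\theta+\frac{v\theta^2}2\Big)\one
  -\partial\Big(\theta\varphi+\frac{\theta^2}2\psi\Big)
\]
satisfies, for every state $s$ and real $\theta\to0$,
\[
  \frac1K\sum_{e\in\E_s}\exp(w_\theta(e))=1+\bigOh(|\theta|^3).
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:dec} twice, to get $g=\mu\one+\partial\varphi+m$ and
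$m^2=v\one+\partial\psi+m'$ with $m$ and $m'$ balanced. Then
$w_\theta=\theta m+\frac{\theta^2}2(m'-m^2)$, so
\[
  \exp(w_\theta)=1+\theta m+\frac{\theta^2}2m'+\bigOh(|\theta|^3).
\]
Now average over $\E_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Fix $\alpha,\beta\in\R$ and apply Lemma~\ref{lem:exp} to
$g=\alpha\eps+\beta\delta$. By \eqref{eq:const},
\[
  \mu=\alpha e_1+\beta e_2,\qquad v=\alpha^2v_1+2\alpha\beta c+\beta^2v_2.
\]

\emph{The limit law.} Averaging over $E_n,E_{n-1},\dots,E_1$ in turn gives
\[
  \Expect\exp(w_\theta(W_n))=\big(1+\bigOh(|\theta|^3)\big)^n.
\]
For $\theta=n^{-1/2}$, the right-hand side tends to $1$, and
\[
  w_\theta(W_n)=(\alpha,\beta)\Om-\frac v2+\bigOh(n^{-1/2})
\]
uniformly over all inputs. Hence $\Expect\exp((\alpha,\beta)\Om)\to\exp(v/2)$
for all real $\alpha$ and $\beta$. The limit is the moment generating function
of the centred normal law with covariance matrix $\Sigma$.

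For real random variables, convergence of the moment generating functions near
$0$ to a finite moment generating function implies convergence in
distribution~\cite{Curtiss}. Random vectors converge in distribution if all
linear combinations of their components do~\cite[Theorem~29.4]{Billingsley}.
So $\Om$ has the asserted limit. The components of a normal vector, degenerate
or not, are independent if and only if they are uncorrelated. Thus $\T$ is
independent if and only if $c=0$.

\emph{The determinant.} Let $P_0=M(1,1)/K$ be the restriction of $P$ to the
final component. It fixes the constants, and by
Lemma~\ref{lem:dec}\ref{it:mix} its powers tend to $0$ on the quotient by the
constants. So $z=1$ is a simple root of $f(1,1,z)=\det(I-zP_0)$, and
$f_z\neq0$.

Now substitute
\[
  (x,y,z)=\big(\exp(\alpha\theta),\ \exp(\beta\theta),\
  \exp(-\mu\theta-v\theta^2/2)\big),
\]
and conjugate $\frac zKM(x,y)$ by the diagonal matrix with entries
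$\exp(-\theta\varphi(s)-\theta^2\psi(s)/2)$. In the resulting matrix $Q$, the
entry $(s,t)$ is the sum of $\frac1K\exp(w_\theta(e))$ over the transitions $e$
from $s$ to $t$. By Lemma~\ref{lem:exp}, the row sums of $I-Q$ are
$\bigOh(|\theta|^3)$. Adding all other columns to the first one shows that
\begin{equation}\label{eq:small}
  f(x,y,z)=\det(I-Q)=\bigOh(|\theta|^3).
\end{equation}
The Hessian matrix of $f(\exp t_1,\exp t_2,\exp t_3)$ at the origin is
\[
  H=\begin{pmatrix}
    f_{xx}+f_x&f_{xy}&f_{xz}\\
    f_{xy}&f_{yy}+f_y&f_{yz}\\
    f_{xz}&f_{yz}&f_{zz}+f_z
  \end{pmatrix}.
\]
With $u=(\alpha,\beta,-\mu)^t$, the vanishing of the coefficients of $\theta$
and $\theta^2$ in \eqref{eq:small} means
\[
  \mu f_z=\alpha f_x+\beta f_y,\qquad vf_z=u^tHu.
\]
These identities hold for all $\alpha$ and $\beta$. The first gives $e_1$ and
$e_2$. We have $u=\alpha u_1+\beta u_2$ with $u_1=(1,0,-e_1)^t$ and
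$u_2=(0,1,-e_2)^t$, so the second gives
\[
  v_1=\frac{u_1^tHu_1}{f_z},\qquad v_2=\frac{u_2^tHu_2}{f_z},\qquad
  c=\frac{u_1^tHu_2}{f_z}.
\]
Written out, these are the stated formulas. The left-hand side of
\eqref{eq:indep-alg} is $f_z^2c$.
\end{proof}

\subsection{Combinatorial characterization of independence}

In this subsection, all states and transitions belong to the final component.
No transition leaves it, so balanced functions remain balanced there.

\begin{lemma}\label{lem:count}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item\label{it:one} For every $g$, we have
  $g(\D_1)=\sum_s\tau(s)\sum_{e\in\E_s}g(e)$. In particular, $\one(\D_1)>0$,
  and $m(\D_1)=0$ if $m$ is balanced.
\item\label{it:two} If $m$ and $m'$ are balanced, then
  \[
    (m,m')(\D_1)-(m,m')(\D_2)=(m\cdot m')(\D_1).
  \]
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting a transition $e$ from the cycle of $D\in\D_1$ leaves a spanning tree
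with root $e^-$. Conversely, any transition leaving the root of a spanning tree
closes a cycle. This bijection proves \ref{it:one}.

For \ref{it:two}, we have to show that
\[
  \Delta=(m,m')(\D_2)-\big((m,m')(\D_1)-(m\cdot m')(\D_1)\big)
\]
is zero. Expanding the products, $\Delta$ is the sum of $\pm m(d)m'(e)$ over
the triples $(D,d,e)$ of the following two kinds:
\begin{itemize}
\item[$(+)$] $D\in\D_2$, and $d$ and $e$ lie on different cycles of $D$;
\item[$(-)$] $D\in\D_1$, and $d\neq e$ both lie on the cycle of $D$.
\end{itemize}
In both cases, deleting $d$ and $e$ leaves a spanning forest consisting of a
tree $T$ with root $d^-$ and a tree $T'$ with root $e^-$. We group the terms by
the ordered pair $(T,T')$.

Fix such a pair, with roots $s$ and $s'$. Let $\chi$ be $1$ on the transitions
that end in $T$ and $0$ on those that end in $T'$. Add any $d\in\E_s$ and
$e\in\E_{s'}$ to the forest.
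\begin{itemize}
\item If $\chi(d)=1$ and $\chi(e)=0$, each transition closes a cycle in its own
  tree, and we get a triple of kind $(+)$.
\item If $\chi(d)=0$ and $\chi(e)=1$, there is one cycle, through both $d$ and
  $e$, and we get a triple of kind $(-)$.
\item If $\chi(d)=\chi(e)$, both transitions end in the same tree. The one
  leaving the other tree lies on no cycle, so no term arises.
\end{itemize}
In every case, the coefficient of $m(d)m'(e)$ is $\chi(d)-\chi(e)$. The pair
$(T,T')$ therefore contributes
\[
  \sum_{d\in\E_s}\sum_{e\in\E_{s'}}\big(\chi(d)-\chi(e)\big)m(d)m'(e).
\]
The part with $\chi(d)$ vanishes on summing over $e$, and the part with
$\chi(e)$ vanishes on summing over $d$. Hence $\Delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comb}]
Summing \eqref{eq:dec} along a cycle $C$ gives
\begin{equation}\label{eq:cycle}
  (g-\mu(g)\one)(C)=\tilde g(C).
\end{equation}
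Since $\tilde g(\D_1)=0$, it follows that $\mu(g)=g(\D_1)/\one(\D_1)$ for
every $g$. Apply this to $\tilde g\cdot\tilde h$ and use
Lemma~\ref{lem:count}\ref{it:two}:
\begin{equation}\label{eq:sigma}
  \sigma(g,h)=\frac{(\tilde g\cdot\tilde h)(\D_1)}{\one(\D_1)}
  =\frac{(\tilde g,\tilde h)(\D_1)-(\tilde g,\tilde h)(\D_2)}{\one(\D_1)}.
\end{equation}
The last expression involves only sums along cycles. By \eqref{eq:cycle}, we
may replace $\tilde g$ by $g-\mu(g)\one$ and $\tilde h$ by $h-\mu(h)\one$ in
it. With \eqref{eq:const}, this gives all five formulas. The criterion for
independence is the condition $c=0$.
\end{proof}

The identity \eqref{eq:cycle} and the second equality in \eqref{eq:sigma} hold
for any decomposition of the form \eqref{eq:dec}, and the constant in it must
be $g(\D_1)/\one(\D_1)$. Together with Lemma~\ref{lem:count}\ref{it:one}, this
proves Remark~\ref{rem:squares}.

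\subsection{Bounded variance}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
\ref{it:a}${}\Rightarrow{}$\ref{it:b}. By \eqref{eq:sigma} and
Lemma~\ref{lem:count}\ref{it:one},
\[
  v_2=\frac1{\one(\D_1)}\sum_s\tau(s)\sum_{e\in\E_s}\tilde\delta(e)^2,
\]
where $s$ runs over the final component. All $\tau(s)$ are positive, so $v_2=0$
forces $\delta=e_2\one+\partial\varphi$ on this component. Then
$\delta(C)=e_2\one(C)$ for all its closed walks, which gives \ref{it:b} for
every $s$.

\ref{it:b}${}\Rightarrow{}$\ref{it:c}, with the same $k$. This step is taken
from~\cite{HKW}. Cycles through $s$ are covered by \ref{it:b}. If the cycle $C$
avoids $s$, choose a state $t$ on $C$. Shortest paths from $s$ to $t$ and from
$t$ to $s$ form a closed walk that visits $s$ exactly once. Inserting $C$ at
$t$ gives a second such walk. Subtracting the identities \ref{it:b} for these
two walks yields $\delta(C)=k\one(C)$.

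\ref{it:c}${}\Rightarrow{}$\ref{it:a}. Theorem~\ref{thm:comb} gives $e_2=k$.
Then $\delta_0$ sums to zero along every cycle of the final component, and the
same theorem gives $v_2=0$.
\end{proof}

\end{document}
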